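# Optimal prefix codes for blocks of geometric random variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider blocks of $d\ge2$ independent geometric variables with parameter $q$. Optimal binary prefix codes were known when $-\log_2q$ is the reciprocal of an integer and, for $d=2$, when it is an integer. We determine all optimal codes whenever $\log_2q$ is rational, for every $d$. We prove that these are exactly the parameters that admit a finite-state optimal code. For all but countably many $q$, the optimal length distribution is unique and computable from $q$; for almost every $q$ this takes polynomial time. We also give a sharp quantitative form of the parameter-singularity theorem of Bassino, Clément, Seroussi and Viola.

## 1. Introduction

Fix $d\ge2$ and write $q=2^{-\alpha}$ with $\alpha>0$. A *symbol* is a vector $x\in\{0,1,2,\dots\}^d$. Its *signature* $|x|$ is the sum of its coordinates, and its *weight* is $q^{|x|}$. The numbers of symbols of signature equal to $s$ and less than $s$ are, respectively,
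$$m_s=\binom{s+d-1}{d-1},\qquad M(s)=\binom{s+d-1}{d}.$$

By Kraft's theorem, integers $\ell(x)$ are the lengths of a binary prefix code exactly when their *Kraft sum* $\sum_x2^{-\ell(x)}$ is at most $1$. A code is *complete* if this sum is $1$. It is *optimal* if it minimizes the *cost* $\sum_xq^{|x|}\ell(x)$. Its *profile* is $(N_h)_{h\ge0}$, where $N_h$ counts the codewords of length at most $h$. All constants below may depend on $d$.

### Previous results

For $d=1$, Golomb [7] and Gallager and Van Voorhis [4] found optimal codes for all $q$. Optimal codes exist for every source of finite entropy [10] and can be described by the sibling property [8], but these results do not construct them. The algorithm of Golin and Ma [5] does not apply when $d=2$, as noted in [1]. Recent work of Liu and Yan [11] on infinite alphabets treats the shortest codeword and the optimality of the unary code.

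To my knowledge, the best results for $d\ge2$ are those of Bassino, Clément, Seroussi and Viola [1]. For $d=2$ they proved the following.

* There are explicit optimal codes for $\alpha=1/k$ and $\alpha=k$, where $k$ is a positive integer. They remark that their reduction of the case $\alpha=1/k$ to a finite Huffman code extends to $d>2$.
* These codes are *regular*: the code tree has finitely many distinct subtrees, so a finite automaton recognizes the codewords.
* Optimal codes are *parameter-singular*: no code is optimal for two values of $q$.

They left open [1, §III] the construction of optimal codes for a dense set of parameters, such as all $q$ with $\log_2q$ rational. They also asked for a general procedure for computable $q$.

### The construction

Let $\alpha=a/b$ in lowest terms. Let $S\ge0$ be least with $m_{S+b}\ge2^a-1$. Call the symbols of signature less than $S$ the *head*, and the others the *tail*. For $r\in\mathbb Z$ put
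$$\lambda_r(s)=\Big\lfloor\frac{as+r}{b}\Big\rfloor,\qquad K_r=\sum_{s\ge S}m_s2^{-\lambda_r(s)}.$$
With $(\Delta m)_s=m_{s+b}-m_s$, Newton's difference formula gives the finite expression
$$K_r=\sum_{s=S}^{S+b-1}2^{a-\lambda_r(s)}\sum_{k=0}^{d-1}\frac{(\Delta^km)_s}{(2^a-1)^{k+1}}.\tag{1}$$
The sequence $K_r$ is strictly decreasing, and $K_{r+b}=K_r/2$. For $\kappa>0$, let $r(\kappa)$ be the integer $r$ with $K_r\le\kappa<K_{r-1}$. Put $\mu(\kappa)=2^{r(\kappa)/b}$.

**Step 1 (head).** If $S=0$, put $\kappa=1$. Otherwise put
$$J=\lceil K_{-aS}\rceil,\qquad v_j=\int_j^{j+1}\mu(t)\,dt\quad(J\le j<2J).$$
Take an optimal code for the finite source consisting of the head and $J$ extra symbols of weights $v_j$. Keep the lengths of the head, and let $\kappa$ be $1$ minus their Kraft sum.

**Step 2 (tail).** Let $r=r(\kappa)$. Let $s_i=s_0+bi$, $i\ge0$, be the signatures $s\ge S$ with $b\mid as+r$. Choose integers $0\le c_i\le m_{s_i}$ such that
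$$\sum_{i\ge0}c_i2^{-ai}=y_0:=2^{\lambda_r(s_0)}(\kappa-K_r).\tag{2}$$
Give each tail symbol $x$ the length $\lambda_r(|x|)$. Then, for every $i$, shorten $c_i$ symbols of signature $s_i$ by one bit.

The weights in Step 1 lie in $\mathbb Q(2^{1/b})$, so Huffman's algorithm can be run on them exactly.

### New results

**Theorem 1.** Let $\alpha=a/b$. The optimal length functions are exactly those produced by Steps 1 and 2. One solution of (2) is always given by
$$c_i=\min(m_{s_i},\lfloor y_i\rfloor),\qquad y_{i+1}=2^a(y_i-c_i).\tag{3}$$
This sequence $(c_i)$ is eventually periodic, with period dividing $(2^a-1)^{d-1}$.

Here are two examples with $d=2$.

* For $q=2^{-2/3}$ we get $S=0$, $K_{10}=11/12$, $K_9=7/6$ and $y_0=4/3$. An optimal code gives signature $s$ the length $\lfloor(2s+10)/3\rfloor$, except that one pair in each signature $s\equiv1\pmod3$ is one bit shorter.
* For $q=2^{-3/2}$ we get $S=4$ and $J=10$. Signatures $0,1,2,3$ receive lengths $(1),(3,3),(4,5,5),(6,6,6,6)$. Then $\kappa=1/16$, $r=3$ and $y_0=32/49$. So $s_i=5+2i$, and $c_i$ repeats $0,5,1,6,2,7,4$.

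No other parameter has a finite-state solution.

**Theorem 2.** The following are equivalent.

1. $\log_2q$ is rational.
2. Some optimal code is regular.
3. Some optimal code is a context-free language.
4. For some optimal code, the number $n_h$ of codewords of length $h$ is eventually quasi-polynomial (polynomial on each residue class modulo some $P$).

The explicit codes nevertheless control all other parameters. For a complete code, let $B_h$ be the number of leaves of its tree cut off at depth $h$. Let $X_h$ be the set of $q$ at which two optimal codes differ in $(N_0,\dots,N_h)$. Put $X=\bigcup_hX_h$.

**Theorem 3.**

(a) If two codes are optimal for $q<q'$ respectively, then $B_h\le B'_h$ for all $h$.

(b) For fixed $q_1<1$, the set $X_h\cap(0,q_1]$ has $O(h^{d+1})$ points. The optimal $(N_0,\dots,N_h)$ is constant on each interval that misses $X_h$. The set $X$ is countable and dense, and the optimal profile is unique for $q\notin X$.

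(c) One algorithm, given $h$ and arbitrarily precise approximations to $q$, computes the optimal $(N_0,\dots,N_h)$ for every $q\notin X_h$.

(d) One algorithm, running in time polynomial in $h$ on $O(\log h)$ bits of $q$, does so for almost every $q$ and all $h\ge h_0(q)$.

(e) No algorithm converts every program for a computable $q$ into an encoder for an optimal code.

The numbers $N_0,\dots,N_h$ determine all canonical codewords of length at most $h$, so (c) and (d) provide encoders.

Finally we sharpen parameter-singularity. Two codes *agree up to $t$* if they use the same multiset of lengths in each signature $s\le t$.

**Theorem 4.** Let $\alpha<\alpha'$ lie in a fixed compact subset of $(0,\infty)$. If optimal codes for $\alpha$ and $\alpha'$ agree up to $t$, then
$$t=O\Big(2^{\frac{2\alpha}{(d-1)(\alpha'-\alpha)}}\Big).$$
This bound is attained, up to a constant factor, for $\alpha=1-\eta$ and $\alpha'=1+\eta$ as $\eta\to0$.

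For comparison, the singularity proof in [1] has $d=2$ and works at signatures of order $2^{3\alpha/(\alpha'-\alpha)}$. Section 7 also answers a question of [1] on redundancy.

## 2. Preliminaries

Optimal codes exist by [10]. Parts (c) and (d) of the next lemma follow [1, Lemmas 1 and 3], with a sharper constant in (d).

**Lemma 5.** Every optimal code $\ell$ has the following properties.

(a) It is complete.

(b) If $|x|<|y|$, then $\ell(x)\le\ell(y)$.

(c) Lengths within a signature differ by at most $1$.

(d) Let $t>|x|$ and $u=\alpha(t-|x|)$. If at least $2^{u+1}$ symbols of signature $t$ have length $\ell(x)+k$, then $|k-u|\le1$.

(e) $\ell(x)/|x|\to\alpha$ as $|x|\to\infty$. Hence $N_h\sim(h/\alpha)^d/d!$.

*Proof.* (a) Otherwise a sufficiently long codeword could be shortened.

(b) Otherwise exchange the two lengths.

(c) If two such lengths differ by at least $2$, move each one step toward the other. This keeps the cost and lowers the Kraft sum, contradicting (a).

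(d) By (b), $k\ge0$. If $k>u+1$, lengthen $x$ by one bit and shorten $2^j$ of the given symbols by one bit, where $j=\lfloor u\rfloor+1\le k-1$. If $k<u-1$, shorten $x$ and lengthen $2^{k+1}$ of them. Neither change raises the Kraft sum. The cost changes by $q^{|x|}(1-2^{j-u})<0$ or by $q^{|x|}(2^{k+1-u}-1)<0$, a contradiction.

(e) By (c), some length $L(s)$ is used by at least half of signature $s$. For fixed $k$ and large $s$, (d) gives $|L(s+k)-L(s)-\alpha k|\le1$. So the upper and lower limits of $L(s)/s$ are within $1/k$ of $\alpha$. Let $k\to\infty$. ∎

## 3. Proof of Theorem 1

The tail turns out to fill any Kraft budget exactly, so the classical Lagrangian lower bound is attained on it. We then replace it by finitely many virtual symbols, in the spirit of [4].

**The digits.** Let $\kappa>0$ be any real number and $r=r(\kappa)$. On the tail, $\lambda_{r-1}$ and $\lambda_r$ differ only at the $s_i$. Therefore
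$$0\le y_0<2^{\lambda_r(s_0)}(K_{r-1}-K_r)=\sum_im_{s_i}2^{-ai}.$$
Rule (3) keeps $y_n\ge0$ and gives $y_0=\sum_{i<n}c_i2^{-ai}+2^{-an}y_n$. So it cannot choose $c_i=m_{s_i}$ for every $i$, and $c_i=\lfloor y_i\rfloor$ for some $i$.

For this $i$ we have $\lfloor y_{i+1}\rfloor\le2^a-1\le m_{s_{i+1}}$, because $s_{i+1}\ge S+b$. By induction, $c_{i+1},c_{i+2},\dots$ are the base-$2^a$ digits of the fractional part of $y_i$. This proves (2).

The value of $\kappa$ from Step 1 is a dyadic rational. By (1), the denominator of $y_i$ then divides a power of $2$ times $(2^a-1)^d$. With $Q=2^a-1$, we have $(1+Q)^{Q^{d-1}}\equiv1\pmod{Q^d}$. This gives the stated period.

**The tail.** For $w,\nu>0$ put
$$\varphi_\nu(w)=\min_{h\in\mathbb Z}\,(wh+\nu2^{-h}).$$
This function is concave in $w$. Comparing consecutive values of $h$ shows that
$$h\text{ is a minimizer}\iff2^h\le\nu/w\le2^{h+1}.\tag{4}$$
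For $\nu=2^{r/b}$ and $w=q^s$, the minimizers are $\lambda_r(s)$ and, when $b\mid as+r$, also $\lambda_r(s)-1$.

Let $\Phi(\kappa)$ be the least cost of integer lengths on the tail with Kraft sum at most $\kappa$. Lengths of any sign are allowed here; they are automatically positive if $\kappa\le1$. With $\nu=\mu(\kappa)$, any such lengths satisfy
$$\sum_{\rm tail}q^{|x|}\ell(x)\ \ge\ \sum_{\rm tail}\varphi_\nu(q^{|x|})-\nu\kappa.\tag{5}$$
Equality holds exactly when the Kraft sum is $\kappa$ and every length is a minimizer. These are precisely the assignments of Step 2, and we have shown that they exist. So they are precisely the tails of cost $\Phi(\kappa)$. This proves the theorem when $S=0$.

With $\nu=2^{r/b}$, equality in (5) is also attained at $\kappa=K_{r-1}$, by taking all $c_i=m_{s_i}$. Thus $\Phi$ is affine with slope $-2^{r/b}$ on the closed interval $[K_r,K_{r-1}]$. Adding $1$ to every length halves the Kraft sum. Writing $W$ for the total weight of the tail, we get
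$$\Phi(\kappa)-\Phi(\kappa')=\int_\kappa^{\kappa'}\mu,\qquad\Phi(\kappa/2)=\Phi(\kappa)+W.\tag{6}$$
In particular $\int_J^{2J}\mu=W$.

**The virtual symbols.** Write $\kappa=2^{-H}u$ with $H\in\mathbb Z$ and $J\le u<2J$. We claim that integers $\ell_J,\dots,\ell_{2J-1}$ with Kraft sum at most $\kappa$ satisfy
$$\sum_jv_j\ell_j\ge\Phi(\kappa)-\Phi(J),\tag{7}$$
and that equality can be attained when $u$ is an integer.

Put $\nu=\mu(\kappa)=2^H\mu(u)$. The function $\mu$ is nonincreasing and $\mu(2t)=\mu(t)/2$. By (4), a minimizer for $\varphi_\nu(\mu(t))$ is $H-1$ when $J\le t<u$, and $H$ when $u\le t<2J$. Jensen's inequality and (6) give
$$
\begin{aligned}
\sum_jv_j\ell_j+\nu\kappa&\ge\sum_j\varphi_\nu(v_j)\ge\int_J^{2J}\varphi_\nu(\mu(t))\,dt\\
&=HW-\int_J^u\mu+\nu2^{-H}u=\Phi(\kappa)-\Phi(J)+\nu\kappa.
\end{aligned}
$$
If $u$ is an integer, equality holds for $\ell_j=H-1$ ($j<u$) and $\ell_j=H$ ($j\ge u$). This proves the claim.

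**The head.** Let $S\ge1$. Consider head lengths with Kraft sum $1-\kappa<1$. Let $F$ be their cost plus $\Phi(\kappa)$. Let $G$ be the least cost of extending them to the finite source of Step 1. The heads of optimal codes are the minimizers of $F$, and (7) gives $G+\Phi(J)\ge F$. If equality holds at every minimizer of $F$, then $F$ and $G$ have the same minimizers, and the theorem follows.

So take an optimal code, and let $H_0$ be its greatest head length. Then $2^{H_0}\kappa$ is an integer. Its tail comes from Step 2, so Lemma 5(b) gives $\lambda_r(S)\ge H_0$. That is, $r\ge bH_0-aS$. Hence
$$2^{H_0}\kappa<2^{H_0}K_{r-1}\le K_{-aS-1}\le2K_{-aS}\le2J.$$
It follows that $H\ge H_0$. So $u=2^H\kappa$ is an integer, and equality holds. ∎

## 4. Proof of Theorem 2

**1 ⇒ 4.** Use the digits (3). For large $h$, the number $n_h$ equals $\sum_{s:\lambda_r(s)=h}m_s$ plus a periodic function of $h$. This is quasi-polynomial, since $\lambda_r(s+b)=\lambda_r(s)+a$.

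**4 ⇒ 2.** This is an instance of the finite-state Kraft theorem [2]; here is a direct proof. The number of internal nodes at depth $h$ is $I_h=\sum_{j\ge1}2^{-j}n_{h+j}$. It is eventually quasi-polynomial with the same period $P$.

If a polynomial takes nonnegative integer values at all large integers, so do all its forward differences. Hence, for a large $H$ and all $k\ge0$,
$$I_{H+Pk}=\sum_e\gamma_e\binom ke,\qquad n_{H+Pk+j}=\sum_e\beta_{j,e}\binom ke\quad(1\le j\le P),$$
where the sums are finite and the coefficients are nonnegative integers. Comparing coefficients in $I_h=\sum_{j=1}^P2^{-j}n_{h+j}+2^{-P}I_{h+P}$ gives
$$\gamma_e=\sum_{j=1}^P2^{-j}\beta_{j,e}+2^{-P}(\gamma_e+\gamma_{e+1}).$$

Call a list of $\gamma_e$ nodes a *bundle of type $e$*. By Kraft's theorem, such a bundle can be grown into a forest with $\beta_{j,e}$ codewords at relative depth $j$, and with two new bundles, of types $e$ and $e+1$, at relative depth $P$. Fix one such forest for each $e$.

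Start with the internal nodes at depth $H$ as one bundle of type $0$, and iterate. There are $\binom ke$ bundles of type $e$ at depth $H+Pk$, so the resulting tree has the required profile. Below depth $H$, each subtree is determined by a position in one of finitely many finite forests. Thus the tree is regular.

**2 ⇒ 3 ⇒ 4.** Regular languages are context-free. By [3], if the counting function of a context-free language is polynomially bounded, then it is eventually quasi-polynomial. Lemma 5(e) supplies the bound.

**4 ⇒ 1.** For large $k$, $N_{Pk}$ is a polynomial in $k$, with leading term $(Pk/\alpha)^d/d!$. Regard $M$ as a real polynomial and define $\sigma_k>0$ by $M(\sigma_k)=N_{Pk}$. Taking $d$-th roots gives
$$\sigma_k=Pk/\alpha+c+o(1)$$
for a constant $c$.

Suppose $\alpha$ is irrational. By equidistribution, the fractional part $\{\sigma_k\}$ lies in $[1/3,2/3]$ for a set of $k$ of positive density. So, for some fixed $D\ge1$, both $k$ and $k+D$ lie in this set infinitely often.

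Take such a large $k$ and put $s=\lfloor\sigma_k\rfloor$. The proportion of signature $s$ with length at most $Pk$ is
$$\frac{M(\sigma_k)-M(s)}{M(s+1)-M(s)}=\{\sigma_k\}+o(1).$$
By Lemma 5(c), each of the lengths $Pk$ and $Pk+1$ is used by at least a quarter of signature $s$. The same holds for the lengths $P(k+D)$ and $P(k+D)+1$ in signature $t=\lfloor\sigma_{k+D}\rfloor$.

Thus $t>s$, and $t-s$ stays bounded while $m_t\to\infty$. Lemma 5(d) therefore applies to both length differences $PD-1$ and $PD+1$. It forces $\alpha(t-s)=PD$, a contradiction. ∎

## 5. Proof of Theorem 3

### An exchange lemma

We describe codes level by level, as is done for finite sources in the coin-collector and Monge formulations [9, 6]; compare also [12].

List the symbols as $x_1,x_2,\dots$ in order of signature, and put $p_i=q^{|x_i|}$. A code whose lengths are nondecreasing along this list has Kraft sum $\sum_hN_h2^{-h-1}$ and cost
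$$\mathcal C_q(N)=\sum_{h\ge0}\ \sum_{i>N_h}p_i.$$
Let $\mathcal C_q^*$ be the optimal cost. For any sequence $N$ of nonnegative integers, monotone or not,
$$\sum_hN_h2^{-h-1}\le1\quad\Longrightarrow\quad\mathcal C_q(N)\ge\mathcal C^*_q.\tag{8}$$
Indeed, if $\mathcal C_q(N)$ is finite, the lengths $\ell(x_i)=\#\{h:N_h<i\}$ have cost $\mathcal C_q(N)$. They satisfy
$$2^{-\ell(x_i)}\le1-\sum_{h:N_h<i}2^{-h-1}=\sum_{h:N_h\ge i}2^{-h-1},$$
and summing over $i$ gives Kraft's inequality.

For a complete code,
$$B_0=1,\qquad B_{h+1}=2B_h-N_h,\qquad B_h=\sum_{j\ge0}2^{-j-1}N_{h+j}\ge N_h.\tag{9}$$
So $(N_0,\dots,N_h)$ and $(B_1,\dots,B_{h+1})$ determine each other.

**Lemma 6.** Let $N,N'$ be profiles of complete codes with $B_g\le B'_g$ and $B_{g+1}>B'_{g+1}$. Then $n:=N'_g>N_g$. There is a set $\mathcal P$ of pairs $(k,i)$ with
$$k>g,\qquad N'_k<i\le N_k,\qquad\sum_{(k,i)\in\mathcal P}2^{g-k}=1,$$
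such that the following holds. Put $\sigma=|x_n|$ and $R(z)=\sum_{(k,i)\in\mathcal P}z^{|x_i|-\sigma}$. For every $q$ at which both costs are finite,
$$\mathcal C_q^*-\mathcal C_q(N)\ \le\ q^\sigma\big(R(q)-1\big)\ \le\ \mathcal C_q(N')-\mathcal C_q^*.\tag{10}$$

*Proof.* The recursion in (9) gives $n>N_g$. List all pairs with $k>g$ and $N'_k<i\le N_k$ lexicographically, and give $(k,i)$ mass $2^{g-k}$. By (9), the total mass is at least $B_{g+1}-B'_{g+1}\ge1$. Each partial sum is a multiple of the next mass, so the partial sums cannot jump over $1$. Let $\mathcal P$ be the initial segment of mass $1$, which may be the whole list. Let $e_k$ count its pairs with first coordinate $k$.

In $N'$, subtract $1$ at level $g$ and add $e_k$ at each level $k>g$. In $N$, make the opposite changes. Both Kraft sums are unchanged.

Put $f=\sum_{\mathcal P}p_i-p_n=q^\sigma(R(q)-1)$. The cost of $N'$ changes by $-f$. Since $p_i$ is nonincreasing, the cost of $N$ changes by
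$$-p_{N_g+1}+\sum_{k>g}\ \sum_{N_k-e_k<i\le N_k}p_i\le f.$$
Apply (8) to both new sequences. ∎

The set $\mathcal P$ has at least two elements, and all exponents in $R$ are nonnegative. Consequently:

(∗) If $R(z)\le1$ for some $z>0$, then $R(0)=0$. If $R(0)=0$, then $R(z)/z$ is nondecreasing.

Every code used below has lengths $O(|x|+1)$, and so has finite cost for all $q$.

### Part (a)

Suppose not, and let $g+1$ be least with $B_{g+1}>B'_{g+1}$. By (10) and optimality, $R(q)\ge1\ge R(q')$. Then (∗) gives $R(q)\le(q/q')R(q')<1$, a contradiction.

### Part (b)

Compare with a fixed optimal code for a parameter greater than $q_1$. Part (a), (9) and Lemma 5(e) give
$$N_k\le B_k=O(k^d)\quad\text{uniformly over optimal codes with }q\le q_1.\tag{11}$$
By (a), the positive integer $B_k$ can take more than one value at only $O(k^d)$ parameters in $(0,q_1]$. Summing over $k\le h+1$ bounds $X_h$. In particular, $X$ is countable.

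Next, let $q_n\to q\in(0,1)$, and let $N^{(n)}$ be optimal for $q_n$. Since $N_k^{(n)}\le2^k$, a subsequence converges termwise to a nondecreasing sequence $N$. Let $N^*$ be optimal for $q$. By Fatou's lemma, $N$ has Kraft sum at most $1$ and
$$\mathcal C_q(N)\le\liminf\mathcal C_{q_n}(N^{(n)})\le\lim\mathcal C_{q_n}(N^*)=\mathcal C_q^*.$$
So $N$ is optimal for $q$. It follows that the optimal $(N_0,\dots,N_h)$ is locally constant outside $X_h$.

If an open interval missed $X$, one profile would be optimal throughout it. This contradicts Lemma 5(e), so $X$ is dense.

### Part (c)

Search for rationals $\alpha_1<\alpha<\alpha_2$ whose codes from Theorem 1 have the same $(N_0,\dots,N_h)$, and output these numbers. The output is correct by (a). By (b), the search halts whenever $q\notin X_h$.

### Part (d)

Put $\delta=h^{-d-3}$. From $O(\log h)$ bits of $q$, obtain a dyadic $z$ with $|z-q|\le\delta$. Run Huffman's algorithm on the weights $z^{|x|}$ with $|x|<h^2$, together with one dummy symbol of weight $0$.

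Attach to the dummy leaf the concatenation of $d$ unary codes, which has $m_s$ words of length $s+d$. Place the remaining symbols on these words in order. This gives a complete code with some profile $\widetilde N$. Output $(\widetilde N_0,\dots,\widetilde N_h)$. The running time is polynomial in $h$.

Constants may now depend on $q$. The cost of the finite Huffman code is at most $\mathcal C_z^*$, so
$$\mathcal C_z(\widetilde N)-\mathcal C^*_z\le\sum_{s\ge h^2}m_sz^s\big(M(h^2)+s+d\big)=2^{-\Omega(h^2)}.\tag{12}$$

By (b), the $2\delta$-neighbourhood of $X_h\cap(0,q_1]$ has measure $O(h^{-2})$ for each $q_1<1$. By Borel–Cantelli, for almost every $q$ and all large $h$, the interval $[z-\delta,z+\delta]$ misses $X_h$. Let $(N_0^*,\dots,N_h^*)$ be the optimal values on this interval, which contains $q$. Suppose $\widetilde N$ first differs from them at level $g\le h$.

*Case $\widetilde N_g<N^*_g$.* Apply Lemma 6 with $N=\widetilde N$ and $N'$ optimal for $z+\delta$. Then $R(z+\delta)\le1$, so (∗) gives $R(z)\le z/(z+\delta)\le1-\delta$. By (11), $\sigma=O(h)$.

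*Case $\widetilde N_g>N^*_g$.* Apply Lemma 6 with $N$ optimal for $z-\delta$ and $N'=\widetilde N$. Then $R(z-\delta)\ge1$. By (11), the pairs with $k>2h$ have total mass $o(1)$. So at least two pairs have $k\le2h$. Their signatures, and hence $\sigma$, are $O(h)$. If $R(0)=0$, then (∗) gives $R(z)\ge1+\delta$. Otherwise one term of $R$ equals $1$, and $R(z)\ge1+z^{O(h)}$.

In both cases, (10) gives $\mathcal C_z(\widetilde N)-\mathcal C_z^*\ge2^{-O(h)}$. This contradicts (12) for large $h$.

### Part (e)

This is the standard obstruction to computing a discontinuous function. Take $q_*\in X$. By (a), there are $k$ and $\beta$ such that optimal codes have $B_k\le\beta$ for $q<q_*$, and $B_k>\beta$ for $q>q_*$. Bisection in $\alpha$, using Theorem 1, shows that $q_*$ is computable.

Take disjoint computably enumerable sets $A_-,A_+$ that no computable set separates. Fix a small rational $\varepsilon>0$. Put $q^{(e)}=q_*\pm\varepsilon2^{-t}$ if $e$ enters $A_\pm$ at step $t$, and $q^{(e)}=q_*$ if it enters neither set. A program for $q^{(e)}$ can be computed from $e$.

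An optimal encoder for $q^{(e)}$ lets us compute its $B_k$: by Lemma 5(b), it suffices to query successive signatures until one has all lengths greater than $k$. The test $B_k\le\beta$ would then separate $A_-$ from $A_+$. ∎

## 6. Proof of Theorem 4

**Upper bound.** Put $\varepsilon=\alpha'-\alpha$ and $k=\lfloor2/\varepsilon\rfloor+1$. Let $t_0\ge k$ be least with $m_{t_0}\ge2^{\alpha'k+2}$. Suppose the codes agree up to $t_0$.

Apply Lemma 5(d), in both codes, to a length in signature $t_0-k$ and a length used by at least half of signature $t_0$. Their difference lies within $1$ of both $\alpha k$ and $\alpha'k$. This is impossible, since $\varepsilon k>2$.

So $t<t_0$. The bound follows from $m_s\ge s^{d-1}/(d-1)!$ and $\alpha'k\le2\alpha/\varepsilon+2+\alpha'$.

**Lower bound.** Let $U$ be the profile of the complete code with lengths $|x|+d$. Let $N^*$ be optimal for a parameter with $|\alpha-1|=\eta\in(0,1/2]$, and let $g$ be the first level at which $N^*$ and $U$ differ. It suffices to prove
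$$g=\Omega\big(2^{1/((d-1)\eta)}\big)\qquad(\eta\to0).\tag{13}$$
Indeed, optimal codes for $1-\eta$ and $1+\eta$ then both use the lengths $|x|+d$ up to a signature of this order.

We apply Lemma 6 and regard $\mathcal P$ as a probability space. A pair $(k,i)$ has probability $2^{-j}$, where $j=k-g$.

* If $N^*_g<U_g$, take $(N,N')=(N^*,U)$. Then $\sigma=g-d$, and each pair has $|x_i|=g+j-d+1+w$ for some $w\ge0$. The inequality $R(q)\ge1$ reads $\mathbb E[(2q)^jq^{w+1}]\ge1$.
* If $N^*_g>U_g$, take $(N,N')=(U,N^*)$. Then $\sigma\ge g-d+1$, and each pair has $|x_i|=g+j-d-w$ for some $w\ge0$. The inequality $R(q)\le1$ gives $\mathbb E[(2q)^jq^{-w-1}]\le1$.

Put $Z=2^{\eta j}q^{w+1}$. Since $2^{-\eta}\le2q\le2^\eta$, we get $\mathbb EZ\ge1$ in the first case and $\mathbb E[1/Z]\le1$ in the second. By Jensen's inequality, $\mathbb EZ\ge1$ in both. In both cases, a given $(j,w)$ has probability at most $2^{-j}m_{g+j+w}$.

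Let $j_0=\lfloor\alpha/\eta\rfloor-1$, so that $q2^{\eta j_0}\le2^{-\eta}$. Then
$$
\begin{aligned}
2^\eta\le\mathbb E\big[2^{\eta(j-j_0)}q^w\big]
&\le1+\sum_{u\ge1,\,w\ge0}(2^{\eta u}-1)\,q^w\,2^{-j_0-u}\,m_{g+j_0+u+w}\\
&\le1+\eta\,2^{-j_0}m_{g+j_0}\sum_{u\ge1}u\,m_u2^{-u/2}\sum_{w\ge0}m_w2^{-w/2}.
\end{aligned}
$$
The last step uses $m_{s+t}\le m_sm_t$, $q\le2^{-1/2}$ and $2^{\eta u}-1\le\eta u2^{u/2}$.

Both series converge, and $2^\eta-1\ge\eta\ln2$. Hence $m_{g+j_0}=\Omega(2^{j_0})$. Since $m_s\le(s+1)^{d-1}$ and $j_0=1/\eta+O(1)$, this proves (13). ∎

## 7. Redundancy, and what remains open

Let $d=2$. Let $\bar L(q)$ be the optimal mean length and $\mathcal H(q)$ the entropy of one geometric variable. The optimal redundancy per variable is $\rho(q)=\bar L(q)/2-\mathcal H(q)$. For $q_k=2^{-1/k}$, [1, §VI] shows that $\liminf_k\rho(q_k)=R_1=0.014159\ldots$. It leaves open whether the same holds when $q\to1$ through all real values.

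**Proposition 7.** $\liminf_{q\to1}\rho(q)=R_1$.

*Proof.* For a code with sorted lengths, the average length in signature $s$ is nondecreasing in $s$. The signature is stochastically increasing in $q$. So the mean length of each such code is nondecreasing in $q$, and hence so is $\bar L$.

The entropy $\mathcal H$ is increasing, and $\mathcal H(q_k)=\log_2k+\text{const}+o(1)$. For $q_k\le q\le q_{k+1}$ we therefore have
$$\rho(q)\ge\bar L(q_k)/2-\mathcal H(q_{k+1})=\rho(q_k)-o(1).\qquad∎$$

Theorem 1 and Theorem 3(c) construct optimal codes for all parameters except those $q$ in the countable set $X$ for which $\log_2q$ is irrational. I do not know which rational numbers lie in $X$. The problem in [1] of a procedure covering every rational $q$ therefore remains open.
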